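# How Long a Classical Background Can Preserve Unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum oscillator driven by a background oscillator with $\alpha^2$ quanta. A perturbative estimate by Yang says that the two become entangled after a time of order $\alpha$. We derive the purity of the driven oscillator at arbitrary coupling, with controlled errors. For a coherent background, the entanglement time is of order $\alpha$ at generic stable parameters, at least $\alpha^2$ at sweet spots, $\alpha^{1/3}$ at the threshold of parametric resonance, and $\ln\alpha$ beyond it. We then optimize over the state of the background. At generic stable parameters, the smallest possible loss of purity up to time $t$ is of order $t/\alpha^2$. Number-squeezed states reach this limit, and no pure or mixed state with nearly the same amplitude does better by more than a constant factor.

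## 1. Introduction and Outline

Whenever we write a time-dependent Hamiltonian, some other system supplies the time dependence. That system is also quantum, and it can become entangled with the one we describe. The unitary evolution of a semi-classical model therefore has a finite lifetime. We would like to know what this lifetime is, and how far it can be stretched.

Yang [1], following an example by Unruh [2], asked the first question for two oscillators. A background $B$ of frequency $w_B$ is in a coherent state of amplitude $\alpha$. It makes the frequency of an oscillator $A$ swing between $w_0$ and $w_A$. Second-order perturbation theory gave

$$T_{\rm ent}\sim 8\pi\alpha\,\frac{\bar w\,(4\bar w^2-w_B^2)}{(w_0^2-w_A^2)^2},\qquad \bar w^2=\frac{w_0^2+w_A^2}{2}.\tag{1.1}$$

As noted in [1], this expansion is not controlled for the levels that matter. The formula was checked on numerical examples, and a proof was left open.

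Parts of the problem have been studied elsewhere. The relation between a strong quantized field and Floquet theory goes back to [3,4]. Collapse, partial revival and entanglement due to photon-number fluctuations are familiar from the Jaynes–Cummings model [5,6]. For few-level systems, dephasing in the Floquet basis is described by the approximation schemes of [7,8]. The Gaussian law in our Result 1 is what these works lead one to expect. Our contribution there is a proof for Yang's model.

Unstable systems are expected to lose purity after a logarithmic time [9], and finite-pump effects in resonant amplifiers have a long history [10–12]. The closest work is by Thériault and Zahariade [13]. They computed the purity of a parametrically resonant oscillator to second order, and found runaway entanglement together with a rapid failure of the expansion. We obtain the purity through the whole transition, in their model as well as Yang's.

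It is also known that number squeezing improves qubit rotations in the rotating-wave approximation [14–16]. We use that idea to construct a long-lived background. We then prove a matching lower bound that covers every state in a window of amplitudes, for times up to $\alpha^2$, without a rotating-wave approximation.

The time scales we find are the following. Here $\mu$ is the Floquet frequency, a prime is a derivative with respect to the background intensity, and $\gamma$ is the resonant growth rate.

| Semi-classical regime | Background state | Entanglement time |
|---|---|---|
| stable, $\mu'\ne0$ | coherent | $\alpha/(2\lvert\mu'\rvert)$ |
| stable, $\mu'=0\ne\mu''$ | coherent | $\sim\alpha^2$ |
| threshold, generic point | coherent | $\sim\alpha^{1/3}$ |
| resonant | coherent | $(\ln\alpha)/(2\gamma)+O(1)$ |
| stable, $\mu'\neq0$ | best possible | $\sim\alpha^2$ |

In Sec. 2 we set up a degenerate perturbation theory with error bounds. In Sec. 3 we apply it to coherent backgrounds and find the exact form of Eq. (1.1). In Sec. 4 we optimize over the background, which leads to our main result, Eq. (4.7). In Sec. 5 we treat resonance and its threshold. In Sec. 6 we summarize and list what remains open.

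## 2. Analytical Approach

### 2.1 The semi-classical model

Let $w_0,w_A>0$, $g=(w_0^2-w_A^2)/2\neq0$ and $w=w_B$. The semi-classical Hamiltonian is

$$H_I(\theta)=\tfrac12P^2+\tfrac12\Omega^2X^2,\qquad \Omega^2=\bar w^2+g\sqrt I\cos\theta,\qquad\theta=wt.\tag{2.1}$$

The model of [1] has $I=1$, and we call its propagator $U(t)$. We keep the intensity $I$ as a variable because it fluctuates in the quantum model.

The equation of motion is the Mathieu equation, $\ddot x+\Omega^2x=0$. Its Floquet multipliers are non-real in a *stable band*, equal to $\pm1$ at *threshold*, and real with moduli different from one in *resonance*.

In a stable band we use the construction of Lewis and Riesenfeld [17]. Take the Floquet solution $f$ with $i(\bar f\dot f-f\dot{\bar f})=1$. Then $r=\sqrt2|f|$ is positive and periodic, and it solves $\ddot r+\Omega^2r=r^{-3}$. Writing $\operatorname{av}$ for the average over a period, define

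$$\mu(I)=\operatorname{av}(r^{-2}),\qquad \chi=\int_0^t(r^{-2}-\mu)\,ds,\qquad J=\tfrac12(P^2+X^2).$$

The eigenvectors of $J$ are $|m\rangle$, with eigenvalues $J_m=m+\frac12$. The unitary operators

$$(W_I(\theta)\xi)(x)=r^{-1/2}e^{i\dot rx^2/2r}\,(e^{-i\chi J}\xi)(x/r)$$

are periodic in $\theta$, smooth in $(\theta,I)$, and preserve Schwartz space. With $\ell=-i\partial_\theta$, they diagonalize the Floquet operator $K_I=w\ell+H_I(\theta)$:

$$W_I^{-1}K_IW_I=w\ell+\mu(I)J.\tag{2.2}$$

In particular, $U(t)=W_1(wt)e^{-i\mu tJ}W_1(0)^{-1}$.

Both $W^{-1}X^2W$ and $W^{-1}\partial_\theta W$ are quadratic in $X$ and $P$. The part of $W^{-1}X^2W$ that commutes with $J$ is $r^2J$. The Hellmann–Feynman formula for the eigenvector $W_I|0\rangle$ of $K_I$ therefore gives

$$\mu'(I)=\frac{g}{4\sqrt I}\operatorname{av}(r^2\cos\theta).\tag{2.3}$$

### 2.2 The quantum model

In terms of the lowering operator $b$ of the background, the Hamiltonian of [1] is

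$$H=\tfrac12(P^2+\bar w^2X^2)+w\,b^\dagger b+\frac{g}{4\alpha}(b+b^\dagger)X^2.\tag{2.4}$$

It is not bounded below. It is real and symmetric on Schwartz space, so it has self-adjoint extensions. All our statements hold for every such extension.

We start from $\psi\otimes\phi$, where $\psi$ is a fixed normalized Schwartz function, and call the evolved state $\Psi(t)$. The purity of $A$ is $\mathcal P=\operatorname{Tr}\rho_A^2$, and its loss is $S=1-\mathcal P$.

Throughout, $\alpha$ is large and $h=\alpha^{-2}$. Constants, including those in $O(\cdot)$, may depend on $w,\bar w,g,\psi$ and on the stated ranges of time and intensity. They never depend on $\alpha$, $t$ or $\phi$. Errors in states are measured in norm.

We use three elementary facts. First, any differentiable curve $\Phi(t)$ of Schwartz functions obeys Duhamel's bound,

$$\|e^{-itH}\Phi(0)-\Phi(t)\|\le\int_0^t\|(H-i\partial_s)\Phi(s)\|\,ds.\tag{2.5}$$

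Second, $S=\frac12\|(1-\mathsf F)\Psi\otimes\Psi\|^2$, where $\mathsf F$ swaps the two copies of $A$. For unit vectors this implies

$$\big|\sqrt{S(\Psi)}-\sqrt{S(\Psi')}\big|\le3\|\Psi-\Psi'\|.\tag{2.6}$$

Third, $S$ is a concave function of $\rho_A$.

### 2.3 Degenerate perturbation theory

Suppose that $I=1$ lies in a stable band. Fix a compact interval $\mathcal I$ inside that band, with $1$ in its interior. We call it the *window*, and we consider backgrounds $\phi=\sum_n\phi_n|n\rangle$ supported on $I_n\equiv hn\in\mathcal I$.

Represent $|n\rangle$ by $e^{in\theta}$ on the circle with measure $d\theta/2\pi$. Add the levels $n<0$, and set $b^\dagger b\to\ell$ and $b\to e^{-i\theta}\sqrt{\ell_+}$, where $y_+=\max(y,0)$. The added levels are decoupled, so they do not affect $\Psi(t)$.

For $I\in\mathcal I$ and all real $y$, we have $|\sqrt{(I+y)_+}-\sqrt I-y/(2\sqrt I)|\le Cy^2$. Hence, with $I=I_n$,

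$$e^{-in\theta}He^{in\theta}=wn+K_I+hV_I+O(h^2),\qquad V_I=\frac{g}{8\sqrt I}X^2(e^{-i\theta}\ell+\ell e^{i\theta}).\tag{2.7}$$

The remainder is understood on the space $\mathcal D$ of smooth functions from the circle to Schwartz space, with the norms $\|(J+|\ell|)^kF\|$. The operators in Eq. (2.7), and $W_I^{\pm1}$, map bounded subsets of $\mathcal D$ to bounded subsets, uniformly in $I$. Unitary functions of $J$ and $\ell$ preserve all these norms.

Unlike the expansion behind Eq. (1.1), Eq. (2.7) keeps the whole classical drive in $K_I$. To combine different values of $n$ we need

$$\Big\|\sum_n\phi_ne^{in\theta}F_n\Big\|^2\le4\sum_n|\phi_n|^2\,\big\|(1+\ell^2)^{1/2}F_n\big\|^2.\tag{2.8}$$

To prove it, expand $F_n=\sum_lF_{nl}e^{il\theta}$. At fixed $l$, the terms with different $n$ are orthogonal. Then sum over $l$ by Cauchy–Schwarz, using $\sum_l(1+l^2)^{-1}<4$.

Write $W_n=W_{I_n}$ and regard $\psi$ as a constant function of $\theta$. The functions $F_n=e^{-itK_{I_n}}\psi$ stay bounded in $\mathcal D$ for all $t$, by Eq. (2.2). Equations (2.5), (2.7) and (2.8) then give

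$$\Psi(t)=\sum_n\phi_ne^{in(\theta-wt)}\,W_ne^{-it(w\ell+\mu(I_n)J)}W_n^{-1}\psi+O(ht).\tag{2.9}$$

For times of order $\alpha^2$ we need one more order. Assume for this step that $4\mu\notin w\mathbb Z$ on the window. The operator $\tilde V=W^{-1}VW$ has the form $A(\theta)\ell+B(\theta)$. Here $A$ is quadratic in $X$ and $P$, and $B$ is an even polynomial of degree at most four.

Split $\tilde V$ into pieces $\tilde V_{dl}$ that change $J$ by $d\in\{0,\pm2,\pm4\}$ and $\ell$ by $l$. Their coefficients decay rapidly in $l$. By Eq. (2.3), the diagonal piece is

$$\tilde V_{00}=\mu'(I)J\ell+e_I(J),$$

where $e_I$ is a real quadratic polynomial, smooth in $I$. Define

$$Z=-\sum_{(d,l)\ne(0,0)}\frac{\tilde V_{dl}}{\mu d+wl},\qquad D=w\ell+\mu J+h\tilde V_{00}.$$

The denominators are bounded away from zero, and $[w\ell+\mu J,Z]=\tilde V_{00}-\tilde V$. Therefore

$$(w\ell+\mu J+h\tilde V)(1+hZ)-(1+hZ)D=h^2(\tilde VZ-Z\tilde V_{00}).$$

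We now repeat the previous argument with $F_n=W_n(1+hZ_n)e^{-itD_n}W_n^{-1}\psi$. Dropping $hZ_n$ at the initial and final times costs $O(h)$, so

$$\Psi(t)=\sum_n\phi_ne^{in(\theta-wt)}\,W_ne^{-itD_n}W_n^{-1}\psi+O(h+h^2t).\tag{2.10}$$

Equations (2.9) and (2.10) are uniform over all normalized $\phi$ in the window.

## 3. Coherent Backgrounds in a Stable Band

### 3.1 The Classical Limit

Take $\phi_n=e^{-\alpha^2/2}\alpha^n/\sqrt{n!}$. Restricting this state to the window changes it by an exponentially small amount, which we absorb in the errors. The Poisson variance and the relation $\phi_{n-1}=\sqrt{I_n}\,\phi_n$ give

$$\sum_n\phi_n^2(I_n-1)^2=h,\qquad\sum_n(\phi_{n-1}-\phi_n)^2\le h.\tag{3.1}$$

In this section $W,\mu',\mu''$ and $e$ are evaluated at $I=1$. Let $c_m(\theta)=\langle m|W(\theta)^{-1}\psi\rangle$ and $c_m=c_m(0)$. These functions and their derivatives decay faster than any power of $m$.

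First assume $4\mu\notin w\mathbb Z$ and $t\le C\alpha^2$. In Eq. (2.10), set $I_n=1$ everywhere except in the term $\mu(I_n)J$. By Eqs. (2.8) and (3.1), this costs $O(1/\alpha)$. We get

$$\Psi(t)=\sum_me^{-iht\,e(J_m)}B_m(\theta)\,c_m(\theta-\theta_m)\,W(\theta)|m\rangle+O(1/\alpha),$$

where

$$B_m=\sum_n\phi_ne^{in(\theta-wt)}e^{-it\mu(I_n)J_m},\qquad\theta_m=wt+ht\mu'J_m.$$

The state $B_m$ is concentrated at the phase $\theta_m$. Indeed, multiplying it by $e^{i(\theta-\theta_m)}$ replaces $\phi_n$ by

$$\phi_{n-1}\exp\big\{itJ_m[\mu(I_n)-\mu(I_n-h)-h\mu']\big\}.$$

The square bracket is $O(h|I_{n-1}-1|+h^2)$. So Eq. (3.1) gives $\|(e^{i\theta}-e^{i\theta_m})B_m\|\le CJ_m/\alpha$.

For any smooth periodic vector function $\xi$ and any background state $B$,

$$\big\|(\xi(\theta)-\xi(\theta_*))B\big\|\le\tfrac\pi2\sup\|\xi'\|\;\|(e^{i\theta}-e^{i\theta_*})B\|.\tag{3.2}$$

We apply this to $\xi=c_m(\theta-\theta_m)W(\theta)|m\rangle$. The errors are summable in $m$, and we find

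$$\Psi(t)=\sum_mc_me^{-iht\,e(J_m)}\,W(\theta_m)|m\rangle\otimes B_m+O(1/\alpha).\tag{3.3}$$

For $t\le C\alpha$ we can start from Eq. (2.9) instead, with no condition on $4\mu$. The same steps give Eq. (3.3) with $\theta_m=wt$ and without the phases $e(J_m)$.

Whenever the $\theta_m$ of all occupied levels agree modulo $2\pi$, the vectors of $A$ in Eq. (3.3) are orthonormal. Then

$$\mathcal P=\sum_{m,m'}|c_m|^2|c_{m'}|^2\,\Big|\sum_n\phi_n^2\,e^{-i(m-m')t\mu(I_n)}\Big|^2+O(1/\alpha).\tag{3.4}$$

Let $d=m-m'$ and $t\le C\alpha$. Linearizing $\mu(I_n)$ changes the inner sum by $O(|d|ht)$. Its squared modulus then becomes the Poisson expression $\exp[-2\alpha^2(1-\cos(d\mu'ht))]$. Expanding the cosine gives our first result.

**Result 1.** *In a stable band, at any coupling, and for $0\le t\le C\alpha$,*

$$\mathcal P(t)=\sum_{m,m'}|c_m|^2|c_{m'}|^2\exp\!\Big[-\frac{(m-m')^2\mu'^2t^2}{\alpha^2}\Big]+O(1/\alpha).\tag{3.5}$$

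For an equal superposition of the Floquet levels $0$ and $2$, the leading term is $\frac12(1+e^{-t^2/T^2})$, with

$$T=\frac{\alpha}{2|\mu'|}=\frac{2\alpha}{|g\operatorname{av}(r^2\cos\theta)|}.\tag{3.6}$$

At weak coupling, with $2\bar w\notin w\mathbb Z$, the equation for $r$ gives

$$\mu'=-\frac{g^2}{4\bar w(4\bar w^2-w^2)}+O(g^4).$$

Thus the magnitude of Eq. (1.1) is $\pi T$ at lowest order in $g$.

### 3.2 Sweet Spots and Recurrences

Now let $t=\alpha^2\tau$ with $\tau$ fixed. Suppose that $(m-m')\mu'\tau\in2\pi\mathbb Z$ for all occupied levels, so that Eq. (3.4) applies. With $y=(n-\alpha^2)/\alpha$,

$$t\mu(I_n)=\text{const}+\tau\mu'n+\tfrac12\tau\mu''y^2+O(|y|^3/\alpha).$$

The linear term drops out of Eq. (3.4). By the central limit theorem, $y$ tends to a standard Gaussian, and the remaining average is elementary.

**Result 2.** *In a stable band with $4\mu\notin w\mathbb Z$, suppose that $(m-m')\mu'\tau\in2\pi\mathbb Z$ whenever $c_mc_{m'}\ne0$. Then*

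$$\lim_{\alpha\to\infty}\mathcal P(\alpha^2\tau)=\sum_{m,m'}\frac{|c_m|^2|c_{m'}|^2}{\sqrt{1+(m-m')^2\mu''^2\tau^2}}.\tag{3.7}$$

If $\mu'\ne0$, these are the recurrence times anticipated in [1]. For a superposition of levels, the recurrences are incomplete unless $\mu''=0$.

If $\mu'=0$, the condition holds for every $\tau$. Purity then survives until a time of order $\alpha^2$, and decays algebraically in $\tau$ when $\mu''\neq0$. We borrow the name *sweet spot* from driven qubits [18].

Sweet spots exist at arbitrarily weak coupling. Use the standard Mathieu parameters $a=4\bar w^2/w^2$, $q=2|g|\sqrt I/w^2$ and $\nu=2\mu/w$. The characteristic value $a(\nu,q)$ has the expansions [19, §§28.6, 28.15]

$$a(\tfrac32,q)=\tfrac94+\tfrac25q^2+O(q^4),\qquad a(2^-,q)=4-\tfrac1{12}q^2+O(q^4).$$

For $q>0$ this eigenvalue is simple up to the band edge, so $\partial_qa$ is continuous in $\nu$. For each small $q>0$, it must vanish at some $\nu\in(\frac32,2)$. At that point $\mu'=0$, $4\mu\notin w\mathbb Z$, and $a>2q$, which means $w_0,w_A>0$. There the linear scaling of Eq. (1.1) fails.

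## 4. The Best Possible Background

A coherent state loses purity as $t^2/\alpha^2$ because its intensity is uncertain. Reducing that uncertainty makes its phase uncertain, which also entangles it with $A$. We now find the best compromise.

We make two assumptions in this section.

1. The window contains no sweet spot, so $\mu'\ne0$ on $\mathcal I$.
2. The state $\psi$ is not a multiple of $W_I(\theta)|m\rangle$ for any $I\in\mathcal I$, $\theta$ and $m$.

The second assumption only excludes some squeezed number states, which have nothing to dephase. It holds for the state $(|0\rangle+|2\rangle)/\sqrt2$ of [1]. That wave function has non-real zeros, while the zeros of every $W_I(\theta)|m\rangle$ are real.

Fix $1\le t\le\alpha^2$ and put $\tau=ht$. We write $\simeq$ for equality up to a unitary acting on $B$ alone.

### 4.1 Narrow Backgrounds

Call $\phi$ *narrow* if it is supported on $|n-n_0|\le2\alpha$ for some $n_0$ with $I_0=hn_0\in\mathcal I$. In Secs. 4.1–4.3, $W,\mu,\mu'$ and $c_m(\theta)$ are evaluated at $I_0$, and $k=\ell-n_0$.

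In Eq. (2.9) at time $s\le t$, replace $W_n$ by $W$ and linearize $\mu(I_n)$ around $I_0$. By Eq. (2.8), these steps cost $O(1/\alpha)$ and $O(hs)$. After the shift $\theta\to\theta+ws$,

$$\Psi(s)\simeq\sum_me^{-i\mu sJ_m}\,c_m(\theta)\,W(\theta+ws)|m\rangle\;\phi^{(m)}(\theta)+O(hs+1/\alpha),\tag{4.1}$$

where $\phi^{(m)}=e^{-i\lambda J_mk}\phi$ and $\lambda=\mu'hs$.

We measure the phase uncertainty by

$$v=1-|\langle e^{i\theta}\rangle_\phi|^2,$$

and let $\theta_0$ be an argument of $\langle e^{i\theta}\rangle_\phi$. Then $\|(e^{i\theta}-e^{i\theta_0})\phi\|\le\sqrt{2v}$. Up to a phase, $\phi^{(m)}$ is $\phi$ rotated by $\lambda J_m$. The same norm for $\phi^{(m)}$ is therefore at most $\sqrt{2v}+|\lambda|J_m$. Equation (3.2) turns Eq. (4.1) into

$$\Psi(s)\simeq\sum_me^{-i\mu sJ_m}c_m(\theta_0)\,W(\theta_0+ws)|m\rangle\otimes\phi^{(m)}+O(\sqrt v+\tau+1/\alpha).\tag{4.2}$$

### 4.2 A Background That Lasts

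Take $n_0=\lfloor\alpha^2\rfloor$, $L=\lceil\tau^{-1/2}\rceil$, and the phase-optimized state of [20]:

$$\phi_n=L^{-1/2}\cos\frac{\pi(n-n_0)}{2L},\qquad|n-n_0|\le L.\tag{4.3}$$

This state is narrow, and $\langle e^{i\theta}\rangle=\cos(\pi/2L)$. So $\theta_0=0$ and $v\le C\tau$. Moreover,

$$\|\phi^{(m)}-\phi\|\le|\lambda|J_mL\le CJ_m\sqrt\tau.$$

We also have $|I_0-1|\le h$ and $1/\alpha\le\sqrt\tau$. Equation (4.2) becomes

$$\Psi(s)\simeq U(s)\psi\otimes\phi+O(\sqrt\tau),\qquad0\le s\le t.\tag{4.4}$$

By Eq. (2.6), $S(s)\le C\tau$ throughout this interval.

### 4.3 No Narrow Background Does Better

Define

$$\Sigma=\int_0^1S(s)\,ds+S(t).$$

We will show that early times control the phase uncertainty, that the final time controls the number uncertainty, and that the two cannot both be small.

**Early times.** For $s\le1$ we have $\|\phi^{(m)}-\phi\|\le CJ_m/\alpha$. Equation (4.1) reduces to $\Psi(s)\simeq\phi(\theta)\psi_\theta(s)+O(1/\alpha)$. Here

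$$\psi_\theta(s)=W(\theta+ws)e^{-i\mu sJ}W(\theta)^{-1}\psi$$

is the semi-classical solution for a drive with initial phase $\theta$. The integrated purity loss of the state $\phi(\theta)\psi_\theta(s)$ is the average of

$$\Gamma(\theta,\theta')=\int_0^1\big(1-|\langle\psi_\theta(s)|\psi_{\theta'}(s)\rangle|^2\big)\,ds$$

with weight $|\phi(\theta)|^2|\phi(\theta')|^2$.

The function $\Gamma$ is smooth and non-negative, and it vanishes on the diagonal. We claim that

$$\Gamma(\theta,\theta')\ge c\,[1-\cos(\theta-\theta')].$$

Suppose first that $\Gamma(\theta,\theta')=0$. Then $\psi_{\theta'}(s)=z(s)\psi_\theta(s)$ on $[0,1]$, with $|z|=1$. Subtracting the two Schrödinger equations shows that

$$[\cos(\theta'+ws)-\cos(\theta+ws)]\,X^2\psi_\theta(s)$$

is a multiple of $\psi_\theta(s)$. Since $X^2$ has no eigenvectors, the two cosines agree on $[0,1]$. Hence $\theta=\theta'$.

Next, suppose that $\partial_{\theta'}^2\Gamma$ vanishes at a diagonal point. Then $\partial_\theta\psi_\theta(s)$ is a multiple of $\psi_\theta(s)$ on $[0,1]$. Differentiating the Schrödinger equation in $\theta$ shows that $\sin(\theta+ws)X^2\psi_\theta(s)$ is also a multiple of $\psi_\theta(s)$. This is again impossible.

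So $\Gamma/[1-\cos(\theta-\theta')]$ extends to a positive continuous function of $(\theta,\theta',I_0)$. The claim follows by compactness.

The weighted average of $1-\cos(\theta-\theta')$ is exactly $v$. Using Eq. (2.6), we conclude that

$$v\le C(\Sigma+h).\tag{4.5}$$

**The final time.** At $s=t$, the explicit state in Eq. (4.2) has purity loss

$$\sum_{m,m'}|c_m(\theta_0)|^2|c_{m'}(\theta_0)|^2\Big(1-\big|\langle e^{i(m-m')\lambda k}\rangle_\phi\big|^2\Big).$$

By assumption 2, at least two of the $c_m(\theta_0)$ are nonzero at each $(\theta_0,I_0)$. By compactness, there is always a pair $m'<m\le M$ with $|c_mc_{m'}|\ge c$, where $M$ and $c$ are fixed.

For that pair, put $\beta=(m-m')\lambda$ and $u=1-|\langle e^{i\beta k}\rangle_\phi|^2$. Equations (2.6), (4.2) and (4.5) give

$$u\le C(\Sigma+h+\tau^2).$$

By assumption 1, there is a constant $\tau_0>0$ such that $c\tau\le|\beta|\le\pi$ whenever $\tau\le\tau_0$.

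**The uncertainty relation.** We need a form of the relation of Massar and Spindel [21]. The unitaries $E=e^{i\theta}$ and $G=e^{i\beta k}$ obey $GE=e^{i\beta}EG$. By Cauchy–Schwarz, both $\langle GE\rangle$ and $\langle EG\rangle$ lie within $\sqrt{uv}$ of $\langle G\rangle\langle E\rangle$. Hence

$$|\sin(\beta/2)|\sqrt{(1-u)(1-v)}\le\sqrt{uv}.$$

This implies $u+v\ge\frac12|\sin(\beta/2)|$: either $u+v>\frac12$, or the square root on the left is at least $\frac12$.

Combining the three steps, every narrow state satisfies

$$\Sigma\ge c\tau-C(h+\tau^2),\qquad\tau\le\tau_0.\tag{4.6}$$

### 4.4 Arbitrary Backgrounds

We remove the narrowness condition by a localization argument of IMS type [22]. For integer $j$, let

$$\eta_j(n)=\cos\!\big[\tfrac\pi2(n/\alpha-j)\big]\quad\text{if }|n/\alpha-j|\le1,$$

and let $\eta_j(n)=0$ otherwise. Then

$$\sum_j\eta_j(n)^2=1,\qquad\sum_j|\eta_j(n)-\eta_j(n')|^2\le\frac{\pi^2(n-n')^2}{4\alpha^2}.$$

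For any $\phi$ in the window, each nonzero $\eta_j\phi$ is narrow. Let $p_j=\|\eta_j\phi\|^2$, and let $\Psi_j(s)$ be the exact evolution of $\psi\otimes\eta_j\phi/\sqrt{p_j}$.

Introduce an auxiliary register and the isometry $\Lambda=\sum_j\eta_j(\ell)\otimes|j\rangle$. It does not act on $A$, so it leaves $\rho_A$ unchanged. Apply it to Eq. (2.9). Moving $\eta_j(\ell)$ through $e^{in\theta}$ turns it into $\eta_j(n+\ell)$. By Eq. (2.8), replacing this with $\eta_j(n)$ costs $O(1/\alpha)$.

We then use Eq. (2.9) again for each $j$. These errors are mutually orthogonal because of the register, so

$$\Lambda\Psi(s)=\sum_j\sqrt{p_j}\,\Psi_j(s)\otimes|j\rangle+O(\tau+1/\alpha),\qquad s\le t.$$

The reduced state of the explicit vector on the right is the mixture of the reduced states of the $\Psi_j$. Concavity and Eq. (2.6) give

$$\sum_jp_jS(\Psi_j(s))\le2S(s)+C(h+\tau^2).$$

Averaging Eq. (4.6) over $j$ shows that it holds, with new constants, for every pure state in the window. By concavity it holds for mixed states too.

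Finally, $\Sigma\le2\sup_{s\le t}S(s)$ and $h=\tau/t$. The negative terms in Eq. (4.6) are absorbed once $t\ge t_0$ is large and $\tau_0$ is small. For $\tau_0<\tau\le1$, we use the bound at $\tau_0$ and the monotonicity of the supremum. Together with Sec. 4.2, this proves our main result.

**Result 3.** *Under assumptions 1 and 2, there are constants $c,C,t_0>0$ such that, for all large $\alpha$ and all $t_0\le t\le\alpha^2$,*

$$\boxed{\;c\,\frac{t}{\alpha^2}\;\le\;\inf_{\rho_B}\;\sup_{0\le s\le t}\big[1-\operatorname{Tr}\rho_A(s)^2\big]\;\le\;C\,\frac{t}{\alpha^2}\;}\tag{4.7}$$

*The infimum runs over all pure and mixed initial states of $B$ supported on $n/\alpha^2\in\mathcal I$. The state (4.3) achieves the upper bound. It also keeps the infidelity between $\rho_A(s)$ and the semi-classical state $U(s)\psi$ below $Ct/\alpha^2$.*

For a small tolerance $\delta$ on the purity loss, a coherent background lasts for a time of order $\sqrt\delta\,\alpha$. The best background lasts for a time of order $\delta\,\alpha^2$.

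## 5. Parametric Resonance and Its Threshold

We return to a coherent background. Outside the stable bands there is no Floquet basis, so we expand around the classical trajectory in the manner of Hepp [23]. Write

$$\Psi(t)=e^{-iwtb^\dagger b}\,e^{\alpha(b^\dagger-b)}\,U(t)\,\Xi(t).$$

These factors act on $A$ and $B$ separately, so $\Xi$ and $\Psi$ have the same purity. The state $\Xi$ starts at $\psi\otimes|0\rangle$ and evolves under

$$\frac{g}{4\alpha}X(t)^2\,(be^{-iwt}+b^\dagger e^{iwt}),\qquad X(t)=x_1(t)Q+x_2(t)\Pi.\tag{5.1}$$

Here $x_1,x_2$ are real solutions of the Mathieu equation with $x_1\dot x_2-\dot x_1x_2=1$. The operators $Q=\dot x_2(0)X-x_2(0)P$ and $\Pi=x_1(0)P-\dot x_1(0)X$ are canonically conjugate.

We will choose $x_1$ to be the growing solution. If we keep only the term $x_1^2Q^2$ in $X(t)^2$, the evolution is solved exactly by

$$\Xi_0=e^{-i\varphi Q^4}e^{-iQ^2(\zeta b+\bar\zeta b^\dagger)}\,\psi\otimes|0\rangle,\qquad\zeta=\frac{g}{4\alpha}\int_0^tx_1^2e^{-iws}ds,\tag{5.2}$$

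with $\dot\varphi=\operatorname{Im}(\bar\zeta\dot\zeta)$ and $\varphi(0)=0$.

In the $Q$ representation, $\Xi_0$ equals $\psi(q)e^{-i\varphi q^4}$ times a coherent state of amplitude $-i\bar\zeta q^2$. Its purity is therefore $\mathcal G(|\zeta|)$, where

$$\mathcal G(y)=\iint|\psi(q)|^2|\psi(q')|^2\,e^{-y^2(q^2-q'^2)^2}\,dq\,dq'.\tag{5.3}$$

For every Schwartz $\psi$, this function is Lipschitz and decreases strictly from $1$ to $0$.

For a centered Gaussian with $\langle Q^2\rangle=\sigma^2$, write $q^2-q'^2=2\sigma^2\xi\xi'$ with independent standard Gaussians $\xi,\xi'$. Integrating over both gives a modified Bessel function:

$$\mathcal G(y)=\sqrt{\frac{2x}{\pi}}\;e^xK_0(x),\qquad x=\frac1{32\sigma^4y^2}.\tag{5.4}$$

Suppose that $\int_0^tx_1^2\,ds\le C\alpha$. Then $\zeta$ and $\varphi$ are bounded, so $\Xi_0$ stays in a bounded subset of Schwartz space. The terms we omitted from Eq. (5.1) have coefficients $x_1x_2$ and $x_2^2$. Equations (2.5) and (2.6) give

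$$\mathcal P(t)=\mathcal G(|\zeta(t)|)+O\Big(\frac1\alpha\int_0^t(|x_1x_2|+x_2^2)\,ds\Big).\tag{5.5}$$

### 5.1 Inside a Resonance

Here $x_1=e^{\gamma t}p_+$ and $x_2=e^{-\gamma t}p_-$, with $\gamma>0$ and $p_\pm$ periodic or antiperiodic. The integrand in Eq. (5.5) is bounded. Moreover,

$$\zeta=\frac{e^{2\gamma t}}{\alpha}z(t)+O(1/\alpha),\qquad z(t)=\frac g4e^{-2\gamma t}\int_{-\infty}^tx_1^2e^{-iws}ds,$$

and $z$ is periodic.

The function $z$ never vanishes. The energy $\mathcal E=\frac12(\dot x_1^2+\Omega^2x_1^2)$ is positive and obeys $\dot{\mathcal E}=-\frac12gw\,x_1^2\sin wt$. Hence $\operatorname{Im}z=e^{-2\gamma t}\mathcal E/(2w)>0$.

**Result 4.** *In a resonance, for $0\le t\le(\ln\alpha)/(2\gamma)+C$,*

$$\mathcal P(t)=\mathcal G\Big(\frac{|z(t)|\,e^{2\gamma t}}{\alpha}\Big)+O\Big(\frac{\ln\alpha}{\alpha}\Big).\tag{5.6}$$

*Every purity level between zero and one is thus first reached at $t=(\ln\alpha)/(2\gamma)+O(1)$.*

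The same proof covers the model of [13], whose coupling is $\kappa(b+b^\dagger)^2X^2/(8\alpha^2)$ with $\kappa>0$ fixed. There $\Omega^2=\bar w^2+\kappa\cos^2wt$. In the integrals for $\zeta$ and $z$, the factor $g/4$ becomes $\frac12\kappa\cos ws$, and the identity for $\operatorname{Im}z$ is unchanged.

That model adds one term to Eq. (5.1), of order $\alpha^{-2}X(t)^2$ and quadratic in $b,b^\dagger$. It contributes $O(\alpha^{-2}\int_0^t(1+x_1^2)\,ds)=O(1/\alpha)$ to the error. So Eqs. (5.4) and (5.6) give the purity for the Gaussian initial state of [13], including times at which second-order perturbation theory has failed.

### 5.2 At the Threshold

At threshold there is a periodic or antiperiodic solution $x_2=p$, which is even or odd. By Ince's theorem [19, §28.5], a second independent solution cannot be periodic or antiperiodic when $g\ne0$. So

$$x_1=\varsigma\,t\,p+\tilde p,\qquad\varsigma\ne0,$$

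with $\tilde p$ periodic or antiperiodic. Since $p^2$ is even,

$$\zeta=\frac{g\varsigma^2}{12\alpha}\operatorname{av}(p^2\cos wt)\,t^3+O\Big(\frac{1+t^2}{\alpha}\Big).$$

For $t\le C\alpha^{1/3}$, the condition for Eq. (5.5) holds. Its error is also $O((1+t^2)/\alpha)$.

**Result 5.** *At threshold, for $0\le t\le C\alpha^{1/3}$,*

$$\mathcal P(t)=\mathcal G\Big(\frac{\varsigma^2\,|g\operatorname{av}(p^2\cos wt)|}{12}\,\frac{t^3}{\alpha}\Big)+O(\alpha^{-1/3}).\tag{5.7}$$

By the Hellmann–Feynman formula, a threshold curve has slope $d\bar w^2/dg=-\operatorname{av}(p^2\cos wt)/\operatorname{av}(p^2)$. These curves are analytic and not constant. The coefficient in Eq. (5.7) therefore vanishes only at isolated points. Everywhere else on the threshold, the entanglement time is of order $\alpha^{1/3}$.

## 6. Summary and Discussion

We have replaced the estimate (1.1) by formulas for the purity that hold at any coupling. The estimate is the weak-coupling limit of one of four regimes, whose time scales are $\alpha^2$, $\alpha$, $\alpha^{1/3}$ and $\ln\alpha$. We have also shown that the linear scaling in a stable band is a property of coherent states. The limit that applies to all states in the window is quadratic in $\alpha$.

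The formulas give a concrete picture of the irrevocable loss found in [1]. In a stable band, the Floquet level $m$ shifts the frequency of the background by $\mu'J_m/\alpha^2$. The exponent in Eq. (3.5) is $\alpha^2(\theta_m-\theta_{m'})^2$. Purity is lost when these level-dependent phase shifts exceed the phase uncertainty of the background, although they are only of order $1/\alpha$ at that time.

A sharper phase is resolved sooner, while a broader phase drives $A$ incoherently from the start. Equation (4.7) is the quantitative form of this conflict. In resonance and at threshold, the corresponding back-reaction is the displacement $-i\bar\zeta Q^2$. It is of order one when purity is lost, compared with the amplitude $\alpha$.

Several questions remain open. The constants in Eq. (4.7) are not matched, and we have not optimized the background at threshold or in resonance. We have not found the decay law at the isolated threshold points where the coefficient in Eq. (5.7) vanishes, or at sweet spots with $\mu''=0$ or $4\mu\in w\mathbb Z$. Our estimates hold at fixed $w_B$, so they do not address the joint adiabatic limit considered in [1]. An application to field theory would further require bounds that are uniform over infinitely many modes.
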